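\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Const}{{\rm Const}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\E}{{\mathcal E}}
\renewcommand{\P}{{\mathcal P}}
\newcommand{\vs}{\varsigma}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}{Lemma}[section]
\newtheorem{Pro}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Rem}{Remark}[section]
\newtheorem{Def}{Definition}[section]

\begin{document}
\title{Exact renormalization formulas for equations of Maryland type}
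\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the exact renormalization formula of Fedotov and Sandomirskiy from the Maryland model to equations with any finite hopping range, on any strip, whose potential is a finite sum of shifted cotangents with non-negative coefficients. The formula holds for every irrational frequency and every real energy, and it can be iterated indefinitely inside one finite-dimensional family. For scalar equations with one cotangent, the new parameters are elementary functions of the old ones. We prove that this is false for two cotangents, and that the sign condition is necessary for the existence of the minimal solutions on which the formula is built.
\end{abstract}
\maketitle

\section{Introduction}
This paper is devoted to the equation
\begin{equation}\label{eq:input}
\sum_{j=-r}^{r}h_j\psi_{k+j}+v(\theta+k\omega)\psi_k=E\psi_k,\quad k\in\Z,
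\qquad v(z)=\sum_{\nu}\lambda_\nu\cot\pi(z-t_\nu).
\end{equation}
Here $\omega\in(0,1)\setminus\Q$, $\theta\in[0,1)$, $r\ge1$, the numbers $E$ and $t_\nu$ are real, the sum over $\nu$ is finite, $\psi_k\in\C^d$, and $h_j$, $\lambda_\nu$ are $d\times d$ matrices with $h_{-j}=h_j^*$, $\det h_r\ne0$ and $\lambda_\nu\ge0$. We call \eqref{eq:input} an equation of \emph{Maryland type}. The Maryland model \cite{GFP,FP} is the case $d=r=1$ with one cotangent.

For that model, Fedotov and Sandomirskiy \cite{FS} expressed a product of $N$ transfer matrices through a product of about $\omega N$ transfer matrices of the same model with new parameters and two boundary factors. They remarked that such an explicit self-similarity seems to be very rare. For later work on the spectrum and on the solutions of the model, see \cite{JL,KF}. We show that every equation of Maryland type has an exact renormalization, and we examine when it is explicit.

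By a \emph{cocycle} we mean an $m\times m$ matrix function $M(z)$ that is rational in $u=e^{2\pi iz}$ and has finite invertible limits $M(\pm i\infty)$. Let $\deg_tM$ be the highest order of a pole at $t$ among all the minors of $M$ (zero if there is no pole). The sum $\deg M$ of these numbers over a period is the McMillan degree. Fix $J={\rm diag}(I,-I)$, with blocks of any sizes. We call $M$ \emph{monotone} if, away from its poles,
\begin{equation}\label{eq:mono}
M(z)^*JM(z)\le J\quad\text{for }\im z>0,\qquad M(z)^*JM(z)=J\quad\text{for }z\in\R.
\end{equation}
The monotone cocycles of degree at most $n$ form a finite-dimensional family $\M(J,n)$. In a suitable basis, the transfer matrix of \eqref{eq:input} belongs to such a family, with $m=2rd$ and $n=\sum{\rm rank}\,\lambda_\nu$; see Lemma~\ref{le:mono}.

Define $\P_k=\P_k(M,\omega,\theta)$, $k\in\Z$, by $\P_{k+1}=M(\theta+k\omega)\P_k$ and $\P_0=I$. We always assume that $\theta+\Z+\omega\Z$ contains no pole of $M$.

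The renormalization depends on two cuts. A pair $(x_0,c)\in\R^2$ is \emph{admissible} for $M$ if $M^{\pm1}$ have no poles on the line $\re z=x_0$ and $M(\pm i\infty)$ have no eigenvalues on the ray $-e^{2\pi ic}\R_+$. This excludes finitely many values of $x_0$ and of $c$ modulo~$1$. We then write the eigenvalues of $M(+i\infty)$ as $e^{2\pi i\alpha_j}$ with $|\re\alpha_j-c|<1/2$. Our main result is

\begin{Th}\label{th:main}
Let $M\in\M(J,n)$, and let $(x_0,c)$ be any admissible pair. Then the equation
\begin{equation}\label{eq:complex}
\Psi(z+\omega)=M(z)\Psi(z),\quad z\in\C,
\end{equation}
has a unique minimal solution $\Psi$, see Definition~\ref{def:min}. The matrix $M_1$ defined by
\begin{equation}\label{eq:second}
\Psi(z+1)=\Psi(z)\,M_1^T(z/\omega)
\end{equation}
belongs to the same family $\M(J,n)$, and, for all $N\in\Z$,
\begin{gather}\label{eq:renorm}
\P_N(M,\omega,\theta)=\Psi(\{\theta+N\omega\})\,
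\big(\P_{N_1}^T(M_1,\omega_1,\theta_1)\big)^{-1}\,\Psi^{-1}(\theta),\\
\nonumber N_1=-[\theta+N\omega],\qquad\omega_1=\{1/\omega\},\qquad\theta_1=\{\theta/\omega\}.
\end{gather}
The eigenvalues of $M_1(+i\infty)$ are $e^{2\pi i\alpha_j/\omega}$. The poles of $M_1$ are among the points $t/\omega+\Z$, where $t$ is a pole of $M$ with $x_0-1<\re t<x_0$.
\end{Th}

Here ${}^T$ is transposition, and $[\,\cdot\,]$, $\{\cdot\}$ are the integer and fractional parts. The theorem has no genericity or smallness assumption. Hence it applies to $M_1$ in turn, and $O(\log|N|)$ steps reduce $\P_N$ to boundary factors and a product of bounded length.

For one cotangent, everything can be computed, and self-adjointness is not needed. Given $\alpha,\beta\in\C^m$, put
$$a(x)=\prod_j(x-e^{2\pi i\alpha_j})=x^m+a_1x^{m-1}+\dots+a_m,\qquad b(x)=\prod_j(x-e^{2\pi i\beta_j}).$$
Let $C_a$ be the matrix with first row $(-a_1,\dots,-a_m)$, ones just below the diagonal and zeros elsewhere. Define $C_b$ likewise, and set
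\begin{equation*}
\F(z,\alpha,\beta)=\frac{C_a-uC_b}{1-u}=\frac{C_a+C_b}2+i\,\frac{C_a-C_b}2\cot\pi z .
\end{equation*}
Take \eqref{eq:input} with $d=1$, $v=\lambda\cot\pi z$ and any \emph{complex} $h_j,\lambda,E$ such that $h_rh_{-r}\lambda\ne0$. Its transfer matrix is $\F$, with $a$ and $b$ equal to $x^r(\sum h_jx^j-E\mp i\lambda)/h_r$. These polynomials are coprime, and $a(0)=b(0)\ne0$. Put $\Lambda=\{s+k\omega:\ s,k=0,1,2,\dots\}$.

\begin{Th}\label{th:explicit}
Let $a,b$ be coprime monic polynomials of degree $m$ with $a(0)=b(0)\ne0$. The exponents $\alpha,\beta$ of their roots can be chosen so that
\begin{equation}\label{eq:lifts}
\sum\alpha_j=\sum\beta_j,\qquad \alpha_j-\beta_l\notin\Lambda\cup(-\Lambda)\quad\text{for all }j,l.
\end{equation}
For every such choice, \eqref{eq:renorm} holds with
$$M=\F(\cdot,\alpha,\beta),\qquad M_1=\F(\cdot,\alpha/\omega,\beta/\omega),\qquad
\Psi(z)=\big(\psi(z-j\omega-k)\big)_{j,k=1}^m,$$
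where $\psi$ is the integral \eqref{eq:psi}. The matrix $\Psi$ is analytic and invertible for $0<\re z<1+\omega$. The polynomials of $M_1$ satisfy the assumptions of the theorem again.
\end{Th}

The formula of \cite{FS} corresponds to $m=2$, $\alpha_{1,2}=\pm(\eta+il)/2\pi$, $\beta=\bar\alpha$, where $E+i\lambda=2\cos(\eta+il)$, $l>0$ and $|\eta|<\pi$. (In ${\rm SL}(2,\C)$, the map $\P\mapsto(\P^T)^{-1}$ is conjugation by the Pauli matrix $\sigma_2$.) When $\eta\in\pi\omega\Z$, the boundary factors of \cite{FS} degenerate, and that formula has to be understood as a limit. Theorem~\ref{th:explicit} gives a non-degenerate formula at these energies too, with another branch of $\eta$.

Neither the sign condition behind Theorem~\ref{th:main} nor the restriction to one pole in Theorem~\ref{th:explicit} can be removed, even for the Schr\"odinger equation.

\begin{Th}\label{th:sharp}
Fix $\omega$, and let $M=\left(\begin{smallmatrix}E-gv&-1\\1&0\end{smallmatrix}\right)$ with $v=\sum\lambda_\nu\cot\pi(z-t_\nu)$, where $\lambda_\nu\in\R\setminus\{0\}$, and the $t_\nu\in\R$ are distinct modulo $1$.

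{\rm(i)} A minimal solution exists for all real $g$, $E$ and all admissible pairs if and only if all the $\lambda_\nu$ have the same sign.

{\rm(ii)} Fix $g=1$, $E>2$ and $(x_0,c)=(1/2,0)$. Let $v=\lambda_1\cot\pi(z-t)+\lambda_2\cot\pi z$ with $\lambda_1,\lambda_2>0$ and $0<t<\omega/2$, and let $\mu(\lambda_1,\lambda_2,t)$ be the residue of ${\rm tr}\,M_1$ at $t/\omega$. Then $\mu$ is analytic, and its partial derivatives generate a field of infinite transcendence degree over $\C$. In particular, $\mu$ is not an elementary function.
\end{Th}

The passage from $M$ to $M_1$ is the monodromization of Buslaev and Fedotov, who used minimal entire solutions to treat trigonometric polynomials \cite{BF}. For $2\times2$ matrices with two simple poles per period, Fedotov \cite{F18} constructed minimal vector solutions and showed that the monodromy matrix of a basis built of them has the same structure as $M$. For several poles and small coupling, asymptotics of a monodromy matrix are given in \cite{SF}. Krichever \cite{K} reduced the construction of solutions analytic in a vertical strip to a Riemann--Hilbert problem, solvable for generic equations with coefficients rational in $z$; he also considered unitary equations.

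The main points of Theorem~\ref{th:main} are that the corresponding problem is \emph{always} solvable for monotone cocycles, and that monotonicity survives the renormalization. The first rests on a vanishing lemma (Section~\ref{sec:constr}). Such lemmas are standard when the invariant form is definite, cf.~\cite{Z}, but ours is indefinite. We obtain a definite form after a Fourier transform, in the spirit of the classical solution of the Maryland model \cite{GFP,FP}. The second point is proved by comparing the degree with a winding number (Section~\ref{sec:renorm}). Functions satisfying \eqref{eq:mono} are known as $J$-inner; our term is suggested by \cite{AK}.

Theorem~\ref{th:explicit} is proved in Section~\ref{sec:explicit}. The equation there is the generalized $q$-hypergeometric one. Its Barnes-type integrals and their symmetry between the two periods are known, see \cite{NU,T} for $m=2$ and \cite{GW} for all $m$, and related determinants appear in \cite{MT}. What we add is a choice of exponents for which the determinant never vanishes, so that no parameter is exceptional at any step. Theorem~\ref{th:sharp} is proved in Section~\ref{sec:sharp}.

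\section{Minimal solutions}\label{sec:min}
Below, $y=\im z$ and $F^\#(z)=F(\bar z)^*$. For a monotone cocycle, $M^\#JM=J$.

\subsection{Monotone cocycles}
\begin{Le}\label{le:mono}
The transfer matrix of \eqref{eq:input} is conjugate, by a constant matrix, to a monotone cocycle of degree at most $\sum{\rm rank}\,\lambda_\nu$.
\end{Le}
\begin{proof}
The transfer matrix $M(z)$ sends $f_k=(\psi_{k+r-1},\dots,\psi_{k-r})$ to $f_{k+1}$, where $\psi_{k+r}$ is found from \eqref{eq:input} with $v(z)$ in place of $v(\theta+k\omega)$. It is an affine function of $v$ with constant non-zero determinant. So it is a cocycle, and the order of a pole of any of its minors is at most the rank of the residue of $v$. Consider the Hermitian form
$$Q(f_k)=-2\im\sum_{j<k\le l\le j+r}\psi_j^*h_{l-j}\psi_l .$$
It pairs $(\psi_{k-r},\dots,\psi_{k-1})$ with $(\psi_k,\dots,\psi_{k+r-1})$ through a block triangular matrix with $h_r$ on the diagonal, and so it is non-degenerate. Finally,
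$$Q(f_{k+1})-Q(f_k)=-2\im\Big(\psi_k^*\sum_{j\ne0}h_j\psi_{k+j}\Big)=2\im\big(\psi_k^*v(z)\psi_k\big),$$
which is non-positive for $y>0$ and zero for $y=0$.
\end{proof}

We shall use the realization theorem for rational $J$-inner functions \cite{GVKDM,AG}. It says that a monotone cocycle of degree $n$ has the form
\begin{equation}\label{eq:real}
M=A+uBG,\qquad G=(I-uD)^{-1}C,\qquad
S=\begin{pmatrix}A&B\\C&D\end{pmatrix}\in U(J\oplus I_n),
\end{equation}
where $U(H)=\{S:S^*HS=H\}$, and the poles of $M$ are exactly the zeros of $\det(I-uD)$. Conversely, \eqref{eq:real} gives $J-M^*JM=(1-|u|^2)G^*G$, and hence \eqref{eq:mono}. The block $D$ is invertible. Indeed, $A=M(+i\infty)$ is invertible and $A^*JB+C^*D=0$, so $Dw=0$ implies $Bw=0$ and then $w=0$.

\subsection{Definition and existence}
\begin{Def}\label{def:min}
Let $(x_0,c)$ be admissible for a cocycle $M$. A meromorphic matrix solution $\Psi$ of \eqref{eq:complex} is \emph{minimal} if $\Psi(x_0)=I$ and, in the closed strip $x_0\le\re z\le x_0+\omega$, both $\Psi$ and $\Psi^{-1}$ are analytic and
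$$\big(e^{-2\pi icz/\omega}\Psi(z)\big)^{\pm1}=o(e^{\pi|y|/\omega}),\qquad|y|\to\infty .$$
\end{Def}

An $\omega$-periodic function that is analytic near $+i\infty$ or $-i\infty$ and is $o(e^{2\pi|y|/\omega})$ there has a finite limit at that end. If it is entire and the estimate holds at both ends, it is constant. Applied to $\Psi^{-1}\tilde\Psi$, this shows that the minimal solution is unique.

Replace $M(z)$ by $e^{-2\pi ic}M(z+x_0)$ and $\Psi(z)$ by $e^{-2\pi icz/\omega}\Psi(z+x_0)$. Then $M_1(z)$ becomes $e^{-2\pi ic/\omega}M_1(z+x_0/\omega)$, and neither monotonicity nor the degree is affected. Therefore, \emph{until the end of Section~\ref{sec:constr}, we assume that the admissible pair is $(0,0)$.} Write $M(\pm i\infty)=e^{2\pi iK_\pm}$, where the eigenvalues of $K_\pm$ have real parts in $(-1/2,1/2)$.

\begin{Pro}\label{pro:local}
For $\pm y$ large enough, \eqref{eq:complex} has analytic invertible solutions $U_\pm$ such that, uniformly in every vertical strip,
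\begin{equation}\label{eq:U}
U_\pm(z)=(I+o(1))\,e^{2\pi iK_\pm z/\omega},\qquad y\to\pm\infty .
\end{equation}
\end{Pro}
In particular, for some $\eps>0$, in every vertical strip,
\begin{equation}\label{eq:Ubound}
\|U_\pm(z)\|+\|U_\pm^{-1}(z)\|=O(e^{(\pi/\omega-\eps)|y|}).
\end{equation}
An \emph{analytic deformation} of $M$ is a family of cocycles $M_\xi$, $M_0=M$, with $\xi$ in a finite-dimensional complex ball, which is jointly analytic in $\xi$ and $u$ for $u$ in a neighborhood of the ray $[0,\infty]$ on the Riemann sphere.

\begin{Th}\label{th:exist}
A monotone cocycle has a minimal solution $\Psi$, and the $\omega$-periodic matrices $U_\pm^{-1}\Psi$ have invertible limits as $y\to\pm\infty$. If $M_\xi$ is an analytic deformation of this cocycle, then, for small $\xi$, $M_\xi$ has a minimal solution, and this solution is analytic in $\xi$.
\end{Th}
Both statements are proved in Section~\ref{sec:constr}.

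\subsection{The monodromy matrix}
Let $M$ be monotone. Put $P(z)=\Psi^{-1}(z)\Psi(z+1)$. This matrix is $\omega$-periodic, and $M_1(z)=P^T(\omega z)$.

\begin{Pro}\label{pro:monodromy}
$M_1$ is a cocycle, $\deg M_1\le\deg M$, and $\Psi^\#J\Psi=M_1^\#JM_1=J$. The poles of $M_1$ and the eigenvalues of $M_1(+i\infty)$ are as stated in Theorem~\ref{th:main}.
\end{Pro}
\begin{proof}
By \eqref{eq:Ubound}, the periodic matrices $U_\pm^{-1}(z)U_\pm(z+1)$ have limits as $y\to\pm\infty$. They are conjugate to $U_\pm(z+1)U_\pm^{-1}(z)$, which tend to $e^{2\pi iK_\pm/\omega}$ by \eqref{eq:U}. In view of Theorem~\ref{th:exist}, the limits $P(\pm i\infty)$ exist and have the same characteristic polynomials as $e^{2\pi iK_\pm/\omega}$. Thus $M_1$ is a cocycle with the required eigenvalues.

Let $0\le\re z_0<\omega$, and choose $k$ so that $0\le\re z_0+1-k\omega<\omega$. Since $\Psi(\cdot+1)$ also solves \eqref{eq:complex},
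$$P(z)=\Psi^{-1}(z)\,M(z-\omega)\cdots M(z-k\omega)\,\Psi(z+1-k\omega).$$
The outer factors are analytic at $z_0$. By the Cauchy--Binet formula,
$$\deg_{z_0}P\le\sum_{j=1}^k\deg_{z_0-j\omega}M .$$
The points in this sum are exactly the points of $z_0+\omega\Z$ in the strip $-1\le\re z<0$. This locates the poles, and summation over $z_0$ bounds the degree.

The function $\Psi^\#J\Psi$ is $\omega$-periodic, entire and $o(e^{2\pi|y|/\omega})$. So it equals its value $J$ at zero. Hence $P(x)\in U(J)$ at the real regular points, and $U(J)$ is closed under transposition.
\end{proof}

\section{Invariance and the renormalization formula}\label{sec:renorm}
\subsection{Monotonicity and a winding number}
Split matrices into blocks according to $J$. The diagonal blocks of $F\in U(J)$ are invertible, since $F_{11}^*F_{11}=I+F_{21}^*F_{21}$ and $F_{22}^*F_{22}=I+F_{12}^*F_{12}$. For a cocycle $F$ without real poles and with $F^\#JF=J$, let $\ind F$ be the winding number of $\det F_{11}/\det F_{22}$ along $[0,1]$. It depends only on the homotopy class of this loop in $U(J)$, and $\ind F^T=\ind F$.

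\begin{Le}\label{le:index}
One has $\ind F\le\deg F$, with equality if and only if $F$ is monotone.
\end{Le}
\begin{proof}
We use the Potapov--Ginzburg transform: rewrite $(f_1',f_2')=F(f_1,f_2)$ as $(f_1',f_2)=\Sigma(f_1,f_2')$. The matrix $\Sigma$ is rational in $u$ and unitary for $|u|=1$, and $\det\Sigma=\det F_{11}/\det F_{22}$. The cocycle $F$ is monotone exactly when $\Sigma$ is a contraction for $|u|<1$. By the maximum principle, this means that $\Sigma$ has no poles in the disk.

Let $n_-$ and $n_+$ be the sums of the local degrees of $\Sigma$ over $|u|<1$ and over $1<|u|\le\infty$. The minors of a matrix, together with $1$, are the Pl\"ucker coordinates of its graph. So the sum of all the local degrees is the degree of the graph as a curve in the Grassmannian. The graphs of $F$ and $\Sigma$ differ by a permutation of coordinates, and therefore $\deg F=n_++n_-$.

Up to sign, the minors of $\Sigma^{-1}$ are the complementary minors of $\Sigma$ divided by $\det\Sigma$. Hence the order of $\det\Sigma$ at a point is the local degree of $\Sigma^{-1}$ minus that of $\Sigma$. As $\Sigma^{-1}(u)=\Sigma(1/\bar u)^*$, the argument principle gives $\ind F=n_+-n_-$. Thus $\deg F-\ind F=2n_-$.
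\end{proof}

\subsection{Invariance of the family $\M(J,n)$}
\begin{Th}\label{th:inv}
If $M$ is monotone, then so is $M_1$.
\end{Th}
\begin{proof}
Suppose first that $M$ has no real poles. Then $\Psi$ is a continuous map from $\R$ to the connected group $U(J)$. Lift it to a map $\tilde\Psi$ into the universal covering group, and put
$$\tilde M(x)=\tilde\Psi(x+\omega)\tilde\Psi(x)^{-1},\qquad \tilde P(x)=\tilde\Psi(x)^{-1}\tilde\Psi(x+1).$$
One has $\tilde M(x+1)=c_M\tilde M(x)$ and $\tilde P(x+\omega)=c_P\tilde P(x)$, where the central elements $c_M,c_P$ are the homotopy classes of the loops $M$ and $P$. Now
$$\tilde M(x+1)\tilde\Psi(x)\tilde P(x)=\tilde\Psi(x+1+\omega)=\tilde M(x)\tilde\Psi(x)\tilde P(x+\omega),$$
so $c_M=c_P$. Proposition~\ref{pro:monodromy} and Lemma~\ref{le:index} yield
$$\deg M_1\le\deg M=\ind M=\ind M_1\le\deg M_1,$$
and $M_1$ is monotone by the same lemma.

In the general case, use \eqref{eq:real} with $n=\deg M$. The function $\det(I-D\otimes\bar D)$ is real analytic on the connected group $U(J\oplus I_n)$. It does not vanish identically. To see this, realize the monotone cocycle ${\rm diag}(\phi^{\pm n},1,\dots,1)$, where $\phi=(2u-1)/(2-u)$ and the sign is that of the first entry of $J$: its block $D$ has the single eigenvalue $2^{\mp1}$.

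Hence $S$ is a limit of matrices $S^{(k)}\in U(J\oplus I_n)$ whose blocks $D$ have no eigenvalues on the unit circle. They define monotone cocycles without real poles. The first formula in \eqref{eq:real}, with all complex matrices close to $S$ as parameters, is an analytic deformation of $M$. By Theorem~\ref{th:exist}, the corresponding matrices $M_1^{(k)}(z)$ converge to $M_1(z)$ outside a countable set. So $M_1$ satisfies \eqref{eq:mono}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}\label{sub:formula}
Only \eqref{eq:renorm} remains, and we obtain it as in \cite[Section 3]{FS}. As $M^{-1}=JM^\#J$, the solution $\Psi$ is analytic and invertible at all points of $\theta+\Z+\omega\Z$. Iterating \eqref{eq:complex} and \eqref{eq:second} and using the periodicity of $M$ and $M_1$, we get, for any integers $N$ and $N_1$,
$$\Psi(\theta+N\omega+N_1)=\P_N(M,\omega,\theta)\,\Psi(\theta)\,\P^T_{N_1}(M_1,\omega_1,\theta_1).$$
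For $N_1=-[\theta+N\omega]$, this is \eqref{eq:renorm}.\qed

\section{Construction of the minimal solution}\label{sec:constr}
\subsection{A vanishing lemma}
\begin{Le}\label{le:vanish}
Let $M$ be a monotone cocycle without poles on $i\R$. Let a vector function $f$ be analytic and $O(e^{-\eps|y|})$, $\eps>0$, in the strip $0\le\re z\le\omega$. If $f(z+\omega)=M(z)f(z)$ on $i\R$, then $f=0$.
\end{Le}
\begin{proof}
On $i\R$, one has $u=e^{-2\pi y}>0$. In the notation of \eqref{eq:real}, put $w=Gf$. Then
\begin{equation}\label{eq:system}
\begin{pmatrix}f(z+\omega)\\w(z)\end{pmatrix}=S\begin{pmatrix}f(z)\\u\,w(z)\end{pmatrix}.
\end{equation}
The matrices $D$ and $I-uD$, $u\ge0$, are invertible, so $\|G\|\le\Const/(1+u)$. Put $\hat f(p)=\int_\R u^pf(iy)\,dy$, and define $\hat w$ in the same way. With $\eps'=\eps/4\pi$, the function $\hat f$ is analytic for $|\re p|<\eps'$, and $\hat w$ is analytic and bounded for $-\eps'<\re p<1+\eps'$. By Cauchy's theorem, \eqref{eq:system} becomes
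\begin{equation}\label{eq:dual}
\begin{pmatrix}e^{-2\pi i\omega p}\hat f(p)\\\hat w(p)\end{pmatrix}
=S\begin{pmatrix}\hat f(p)\\\hat w(p+1)\end{pmatrix},\qquad|\re p|<\eps'.
\end{equation}
Pair this identity at $p$ with the same identity at $\bar p$ by means of the form $J\oplus I$. The indefinite term $\hat f^\#J\hat f$ occurs on both sides and cancels. What is left is
$$(\hat w^\#\hat w)(p)=(\hat w^\#\hat w)(p+1).$$
Thus $\hat w^\#\hat w$ extends to a bounded entire function. It tends to zero along $i\R$ by the Riemann--Lebesgue lemma, and so it is zero. On $[0,1]$ it equals $\|\hat w\|^2$, whence $\hat w\equiv0$. Now \eqref{eq:dual} gives $(e^{-2\pi i\omega p}-A)\hat f(p)=0$, and $f=0$.
\end{proof}

\subsection{Solutions near $\pm i\infty$}\label{sub:local}
Here we prove Proposition~\ref{pro:local}. It suffices to construct $U_+$, since the substitution $M(z)\mapsto\overline{M(\bar z)}$ exchanges the two ends. Let $A=M(+i\infty)$. The matrix $U_+=(I+X)e^{2\pi iK_+z/\omega}$ solves \eqref{eq:complex} if
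\begin{equation}\label{eq:X}
X(z+\omega)-AX(z)A^{-1}=(M(z)-A)(I+X(z))A^{-1}.
\end{equation}
Choose $\eps\in(0,1)$ so that the operator ${\rm Ad}\,A:X\mapsto AXA^{-1}$ has no eigenvalue on the ray $e^{i\eps\omega}\R_+$. Then $R(s)=(e^{(i\eps-s)\omega}-{\rm Ad}\,A)^{-1}$ satisfies $\|R(s)\|\le\Const/(1+e^{-s\omega})$ for $s\in\R$.

Let $\mathcal W$ be the Wiener algebra of matrix functions $\phi(y)=\int e^{-isy}\check\phi(s)\,ds$ with the norm $\|\check\phi\|_{L^1}$. For $\phi\in\mathcal W$, put
$$X_\phi(z)=\int_\R e^{(i\eps-s)z}R(s)\check\phi(s)\,ds,\qquad0\le\re z\le\omega .$$
This function is continuous in the strip, analytic inside it and $O(e^{-\eps y})$, and
$$X_\phi(iy+\omega)-AX_\phi(iy)A^{-1}=e^{-\eps y}\phi(y).$$
The map $\mathcal R:\phi\mapsto e^{\eps y}X_\phi(iy)$ is bounded in $\mathcal W$.

Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$, and set $q(y)=\chi(y-Y)(M(iy)-A)$. Both $q$ and $e^{\eps y}q$ tend to zero in $H^1(\R)$, and hence in $\mathcal W$, as $Y\to+\infty$. For large $Y$, the contraction principle solves the equation
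$$\phi=(e^{\eps y}q+q\,\mathcal R\phi)A^{-1}$$
in $\mathcal W$. Then $X=X_\phi$ satisfies \eqref{eq:X} for $z=iy$, $y>Y+1$. We continue $U_+$ to the half-plane $y>Y+1$ by \eqref{eq:complex}; by Morera's theorem, the result is analytic. Equation \eqref{eq:X} carries the estimate $X=O(e^{-\eps y})$ to every vertical strip. For large $y$, $U_+$ is invertible in the initial strip, and therefore for all $\re z$. This proves the proposition.

For an analytic deformation and small $\xi$, the same $\eps$ and $Y$ can be used, and all the data of the contraction are analytic in $\xi$. So $U_\pm$ are analytic in $\xi$.

\subsection{Proof of Theorem~\ref{th:exist}}
Fix $0<\delta<\omega/2$ such that $M^{\pm1}$ are analytic for $|\re z|<\delta$. Take the trivial bundle of rank $m$ over the strip $-\delta<\re z<\omega+\delta$, and identify $(z,f)$ with $(z+\omega,M(z)f)$ for $|\re z|<\delta$. We get a holomorphic bundle over $\C/\omega\Z$ whose sections are the vector solutions of \eqref{eq:complex} analytic in this strip. Add the two points $\pm i\infty$ to the cylinder, and declare the columns of $U_\pm$ to be holomorphic frames at these points. This defines a bundle $\E$ over the Riemann sphere with coordinate $e^{2\pi iz/\omega}$. By the Birkhoff--Grothendieck theorem, $\E=\bigoplus\mathcal O(k_j)$.

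If some $k_j>0$, then $\E$ has a section $f\not\equiv0$ vanishing at $+i\infty$. By \eqref{eq:Ubound},
\begin{equation}\label{eq:decay}
e^{-i\pi z/\omega}f(z)=O(e^{-\eps|y|}),\qquad y\to\pm\infty .
\end{equation}
The left-hand side solves \eqref{eq:complex} with the monotone cocycle $-M$ in place of $M$. This contradicts Lemma~\ref{le:vanish}.

If some $k_j<0$, then the dual bundle has a non-zero section vanishing at $-i\infty$. It is a row $\phi$ such that $\phi(z+\omega)M(z)=\phi(z)$, the product $\phi U_+$ is bounded, and $\phi U_-=O(e^{-2\pi|y|/\omega})$. Since $M^\#JM=J$, the column $f=J\phi^\#$ solves \eqref{eq:complex}. By \eqref{eq:Ubound}, it satisfies \eqref{eq:decay}, and we have the same contradiction.

So $\E$ is trivial. Let $\Psi$ be its global frame with $\Psi(0)=I$, continued to $\C$ by \eqref{eq:complex}. The matrices $U_\pm^{-1}\Psi$ are holomorphic and invertible at $\pm i\infty$, and \eqref{eq:Ubound} shows that $\Psi$ is minimal.

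For an analytic deformation, the construction gives a holomorphic bundle over the product of the sphere and a ball of parameters. Such a bundle, if trivial over $\xi=0$, is trivial over the product with a smaller ball \cite[Chapter I]{S}. Its global frame, normalized at $z=0$, is the required family of minimal solutions.\qed

\section{Explicit formulas in the case of one pole}\label{sec:explicit}
In this section, we prove Theorem~\ref{th:explicit}.

\subsection{Choice of the exponents}
The $2m$ exponents are defined modulo $\Z$. Group them into classes modulo $\Z+\omega\Z$, and fix a representative $\zeta$ of each class. If an exponent equals $\zeta+k\omega$ modulo $\Z$, give it the value $\zeta+k(\omega-m)$. As $a$ and $b$ are coprime, each difference $\alpha_j-\beta_l$ either lies outside $\Z+\omega\Z$ or equals $k(\omega-m)$ with $k\ne0$. In both cases it is outside $\pm\Lambda$, and it stays so if we add an integer of modulus less than $m$.

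Since $a(0)=b(0)$, the number $\delta=\sum(\alpha_j-\beta_j)$ is an integer. If every class contains as many $\alpha_j$ as $\beta_j$, then $\delta\in(\omega-m)\Z$, and so $\delta=0$. Otherwise, we shift the representative of an unbalanced class by an integer so as to have $|\delta|<m$, and then replace $\alpha_1$ by $\alpha_1-\delta$. This gives \eqref{eq:lifts}.

Conditions \eqref{eq:lifts} imply that $(\alpha_j-\beta_l)/\omega\notin\Z$. Hence the polynomials with exponents $\alpha/\omega$ and $\beta/\omega$ are coprime. Their constant terms are equal and non-zero.

\subsection{The integral and its two equations}
Put $\vs(p)=\sigma(-2\pi p-\pi(1+\omega))$, where $\sigma$ is the version of the double sine function described in \cite{BF} and \cite[Section 4.1.1]{FS}. The properties listed there take the following form. The function $\vs$ is meromorphic. Its poles form the set $\Lambda$, its zeros form the set $-1-\omega-\Lambda$, and the zero at $-1-\omega$ is simple. As $\im p\to+\infty$, $\vs(p)\to1$ uniformly in vertical strips. Finally, with a constant $c_0\ne0$,
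\begin{gather}
\label{eq:s1}\vs(p-h)=(1-e^{2\pi ihp/\omega})\,\vs(p),\qquad h\in\{\omega,1\},\\
\label{eq:s2}\vs(p)\,\vs(-p-1-\omega)=c_0\,e^{-i\pi(p+(1+\omega)/2)^2/\omega}.
\end{gather}
By \eqref{eq:lifts}, there is a contour $\gamma$ going from $-i\infty$ to $+i\infty$, vertical outside a compact set, that has all the sets $\alpha_j+\Lambda$ on its right and all the sets $\beta_j-\Lambda$ on its left. Define
\begin{equation}\label{eq:psi}
\psi(z)=\int_\gamma e^{2\pi ipz/\omega}\Phi(p)\,dp,\qquad
\Phi(p)=\prod_{j=1}^m\frac{\vs(\beta_j-p)}{\vs(\alpha_j-p-1-\omega)} .
\end{equation}
One has $\Phi\to1$ as $\im p\to-\infty$. By \eqref{eq:s2} and \eqref{eq:lifts}, $\Phi=O(e^{-2\pi m(1+\omega)\im p/\omega})$ as $\im p\to+\infty$. So $\psi$ is analytic for $-m(1+\omega)<\re z<0$, and $\Psi=(\psi(z-j\omega-k))_{j,k}$ is analytic for $0<\re z<1+\omega$.

For $h\in\{\omega,1\}$, let $\Phi_h$ be $\Phi$ with every $\beta_j$ replaced by $\beta_j-h$. By \eqref{eq:s1},
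$$\Phi_h(p)=\Phi(p)\prod_j(1-e^{2\pi ih(\beta_j-p)/\omega}),\qquad
\Phi_h(p-h)=\Phi(p)\prod_j(1-e^{2\pi ih(\alpha_j-p)/\omega}).$$
The poles of $\Phi_h$ lie in the sets $\alpha_j+\Lambda$ and $\beta_j-h-\Lambda$, and both $\gamma$ and $\gamma-h$ separate the former from the latter. So $e^{2\pi ipz/\omega}\Phi_h(p)$ has the same integral over these two contours. With $T_h\psi=\psi(\cdot-h)$, this means that, for $-m\omega<\re z<0$,
\begin{equation*}
\prod_j(1-e^{2\pi ih\alpha_j/\omega}T_h)\,\psi
=e^{2\pi ihz/\omega}\prod_j(1-e^{2\pi ih\beta_j/\omega}T_h)\,\psi .
\end{equation*}
The equation with $h=\omega$ continues $\psi$ meromorphically to $\C$, and then both equations hold everywhere. In terms of $\Psi$, they are \eqref{eq:complex} with $M=\F(\cdot,\alpha,\beta)$ and \eqref{eq:second} with $M_1=\F(\cdot,\alpha/\omega,\beta/\omega)$.

\subsection{The determinant}
\begin{Le}\label{le:det}
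Let $\varkappa=\sum\alpha_j$. There is a polynomial $Q$ such that, under \eqref{eq:lifts},
$$\det\Psi(z)=e^{2\pi i\varkappa z/\omega}\,e^{Q(\alpha)}\prod_{j,l=1}^m\vs(\beta_j-\alpha_l).$$
\end{Le}
\begin{proof}
One has $\det M=e^{2\pi i\varkappa}$ and $\det M_1=e^{2\pi i\varkappa/\omega}$. So $W=e^{-2\pi i\varkappa z/\omega}\det\Psi$ has the periods $\omega$ and $1$, and it does not depend on $z$. It is analytic in $(\alpha,\beta)$ on the set \eqref{eq:lifts}. This set is connected, being the complement of a locally finite union of complex hyperplanes in a vector space. We may thus assume that all the exponents are sufficiently small and that the $\alpha_j$ are distinct.

Move $\gamma$ to the line $\re p=\omega/2$. It crosses only the simple poles $\alpha_l$, and so, for fixed $\re z$ and $y\to+\infty$,
$$\psi(z)=\sum_lc_l\,e^{2\pi i\alpha_lz/\omega}+O(e^{-\pi y}),\qquad
c_l=c_*\,\frac{\prod_j\vs(\beta_j-\alpha_l)}{\prod_{j\ne l}\vs(\alpha_j-\alpha_l-1-\omega)},$$
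where $c_*\ne0$ depends only on $\omega$. As the $\alpha_l$ are small, the error term does not contribute to the limit of $W$, and
$$W=\det(e^{-2\pi ij\alpha_l})_{j,l}\ \det(e^{-2\pi ik\alpha_l/\omega})_{k,l}\ \prod_lc_l .$$
By \eqref{eq:s1} and \eqref{eq:s2},
$$\vs(x-1-\omega)\,\vs(-x-1-\omega)=c_0(1-e^{2\pi ix})(1-e^{2\pi ix/\omega})\,e^{-i\pi(x+(1+\omega)/2)^2/\omega}.$$
Taking $x=\alpha_j-\alpha_l$, $j<l$, we see that the denominators of the $c_l$ cancel the two Vandermonde determinants up to the exponential of a polynomial.
\end{proof}

By \eqref{eq:lifts}, all the factors in Lemma~\ref{le:det} are finite and non-zero. Hence $\Psi$ is analytic and invertible for $0<\re z<1+\omega$ and, by \eqref{eq:complex}, outside $\Z+\omega\Z$. The computation of Section~\ref{sub:formula} now gives \eqref{eq:renorm}, and Theorem~\ref{th:explicit} is proved.

\begin{Rem}
If all the exponents lie in the strip $|\re p-c|<1/2$, then $\gamma$ can be drawn in this strip, and $e^{-2\pi icz/\omega}\Psi=o(e^{\pi|y|/\omega})$. For an equation of Maryland type, the uniqueness argument of Section~\ref{sec:min} then identifies $\Psi$ with the minimal solution for $0<x_0<1$, up to a constant right factor.
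\end{Rem}

\section{Sharpness}\label{sec:sharp}
\subsection{Coefficients of both signs}
We prove Theorem~\ref{th:sharp}(i). If the $\lambda_\nu$ have one sign, then $M$ is monotone for the form $Q$ of Lemma~\ref{le:mono} or for $-Q$, and Theorem~\ref{th:main} applies. Assume that both signs occur. We shall find a non-zero solution that decays at both ends of a vertical strip.

\smallskip\noindent{\bf 1.} Having chosen $x_0$, we move it to zero and take $0<t_1<\dots<t_n<1$. Put
$$\lambda=\sum\lambda_\nu,\qquad\rho(s)=\sum\lambda_\nu e^{2st_\nu/\omega}.$$
If $\lambda\ne0$, choose $x_0$ so that $\lambda_1\lambda_n<0$. Then $\rho$ changes sign at some real $s_0\ne0$. If $\lambda=0$, choose $x_0$ so that $\sum\lambda_\nu t_\nu\ne0$. This is possible because the sum jumps by $\lambda_\nu$ when $x_0$ crosses a pole.

For real $s\ne0$, let $\Gamma$ be the line $i\R$ with its parts $|y|>1$ turned by $\pi/4$ to the side where $e^{sz}$ decays. Comparing the integrals over $\Gamma+1$ and $\Gamma$, we get
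\begin{equation}\label{eq:vhat}
\frac1i\int_\Gamma v(z)e^{2sz/\omega}dz=\frac{2\rho(s)}{e^{2s/\omega}-1}.
\end{equation}

\smallskip\noindent{\bf 2.} Let $H_a$ be the real Banach space of functions $\phi$ that are analytic for $|\re z|<a$, real for real $z$, and satisfy $\sup_{|x|<a}\int e^{|y|}|\phi(x+iy)|^2dy<\infty$. In this subsection, $\hat\phi(p)=\int\phi(iy)e^{ipy/\omega}dy$. By the Paley--Wiener theorem, this transform identifies $H_a$ with the space of functions that are analytic for $|\im p|<\omega/2$, real for real $p$, and satisfy
$$\sup_{|\eta|<\omega/2}\int_\R e^{2a|p|/\omega}|\hat\phi(p+i\eta)|^2dp<\infty.$$
Fix $0<\delta<\min(t_1,1-t_n)$. Put $L\phi=\phi(\cdot+\omega)+\phi(\cdot-\omega)$ and $L_s=L-2\cosh s$, $s\in\R$. The transform turns $L_s$ into multiplication by $2\cosh p-2\cosh s$. So $L_s:H_{\omega+\delta}\to H_\delta$ is injective, and its range is given by the conditions $\hat f(\pm s)=0$ if $s\ne0$, and by $\hat f(0)=\hat f'(0)=0$ if $s=0$.

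Let $\tau(z)=\tan(z/2)$, so that $\tau=\pm i+O(e^{-|y|})$ as $y\to\pm\infty$. For $\Delta=\tau(\cdot+\omega)-\tau$, Cauchy's theorem gives $\hat\Delta(0)=2\omega$. The function $f_1=L_s(\tau e^{sz/\omega})$ equals $e^{sz/\omega}(e^s\Delta(z)-e^{-s}\Delta(z-\omega))$, and therefore
\begin{equation}\label{eq:f1}
\hat f_1(p)=(e^s-e^p)\,\hat\Delta(p+s).
\end{equation}

\smallskip\noindent{\bf 3.} Take real parameters with $|\kappa|<\omega/2$ and
\begin{equation}\label{eq:constraint}
E=2\cosh s\cos\kappa,\qquad2\sinh s\sin\kappa=g\lambda,
\end{equation}
and put
$$\psi_0(z)=e^{sz/\omega}\big(\cos(\vartheta+\kappa z/\omega)+\tau(z)\sin(\vartheta+\kappa z/\omega)\big)
=\sum_\pm e^{\pm i\vartheta+(s\pm i\kappa)z/\omega}\,\frac{1\mp i\tau(z)}2 .$$
One has $v(\pm i\infty)=\mp i\lambda$. By \eqref{eq:constraint}, $(L+gv-E)\psi_0$ is a combination of the two exponentials with coefficients that are $O(e^{-|y|})$ at both ends. Hence
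$$\mathcal G=(L+gv-E)(\psi_0+\phi)\in H_\delta$$
depends smoothly on $\phi\in H_{\omega+\delta}$ and on the parameters. We claim that $\mathcal G=0$ has solutions with $\kappa>0$ and arbitrarily small $\phi,\vartheta,\kappa$.

\smallskip\noindent{\bf 4.} Let $\lambda=0$. Take $s=0$ and regard $\kappa$ as an unknown. At $\phi=0$, $\vartheta=\kappa=g=0$, one has $\mathcal G=0$, and the linear part of $\mathcal G$ is
$$L_0\phi+\vartheta f_1+\kappa f_2+gv,\qquad f_2=L_0(z\tau/\omega)=\partial_sf_1|_{s=0}.$$
By \eqref{eq:f1}, $\hat f_1(0)=0$, $\hat f_1'(0)=-2\omega$ and $\hat f_2(0)=2\omega$. So the implicit function theorem solves $\mathcal G=0$ for $\phi,\vartheta,\kappa$ in terms of $g$, and $2\omega\kappa'(0)=-\hat v(0)$. Letting $s\to0$ in \eqref{eq:vhat}, we find $\hat v(0)=2\sum\lambda_\nu t_\nu\ne0$. Thus $\kappa>0$ for small $g$ of a suitable sign.

\smallskip\noindent{\bf 5.} Let $\lambda\ne0$. Near $(s,g)=(s_0,0)$, define $\kappa$ and $E$ by \eqref{eq:constraint}. Fix $f_0\in H_\delta$ with $\hat f_0(s_0)=1$. By \eqref{eq:f1}, $\hat f_1(s)=0\ne\hat f_1(-s)$. So the implicit function theorem solves $\mathcal G=\zeta f_0$ for $\phi$, $\vartheta$ and a real $\zeta$ in terms of $(s,g)$, and all three vanish for $g=0$. Differentiate with respect to $g$ at $g=0$ and evaluate the transform at $p=s$. This gives
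$$\partial_g\zeta(s,0)\,\hat f_0(s)=\hat f_3(s),\qquad
f_3=ve^{sz/\omega}+\frac{\lambda}{2\omega\sinh s}\,L_s(z\tau e^{sz/\omega}).$$
In the integral $\hat f_3(s)=-i\int_{i\R}f_3e^{sz/\omega}dz$, we can replace $i\R$ by $\Gamma$. On $\Gamma$, the two terms of $f_3$ can be integrated separately. The second contributes zero, as one sees by shifting $\Gamma$ by $\pm\omega$ and using $L_se^{sz/\omega}=0$. So $\hat f_3(s)$ is given by \eqref{eq:vhat}, and it changes sign at $s_0$. Consequently, for every small $g\ne0$, the function $\zeta(\cdot,g)/g$ has a zero close to $s_0$. If $g\lambda s_0>0$, then $\kappa>0$. The claim is proved.

\smallskip\noindent{\bf 6.} For these parameters, $\psi=\psi_0+\phi$ decays exponentially in the strip $|\re z|\le\omega$, and $\psi(0)$ is close to $1$. The vector $f(z)=(\psi(z),\psi(z-\omega))^T$ solves \eqref{eq:complex}. The eigenvalues of $M(\pm i\infty)$ are not real, so the pair $(0,1/2)$ is admissible. If it had a minimal solution $\Psi$, then $\Psi^{-1}f$ would be entire, $\omega$-periodic, $o(e^{2\pi y/\omega})$ as $y\to+\infty$ and $o(1)$ as $y\to-\infty$. It would thus be zero, a contradiction.\qed

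\subsection{Two poles}
We turn to Theorem~\ref{th:sharp}(ii). Write $E=2\cosh l$, $l>0$, and let $e_{jk}$ be the matrix units. By Theorem~\ref{th:exist}, $\Psi$ is analytic in the parameters near every point with $\lambda_1,\lambda_2\ge0$. By \eqref{eq:complex}, $\Psi^{\pm1}$ are analytic for $t<\re z<1+\omega$. Since $P(z)=\Psi^{-1}(z+\omega)M(z)\Psi(z+1)$,
$$\mu=-\frac{\lambda_1}{\pi\omega}\big(\Psi(t+1)\Psi^{-1}(t+\omega)\big)_{11},$$
and $\mu$ is analytic near the same points.

Now set $\lambda_1=0$, and let $Y(z)=\Psi(z+1)\Psi^{-1}(z)$. This matrix does not depend on $t$, and the last formula gives $\pi\omega\,\partial_{\lambda_1}\mu|_{\lambda_1=0}=Y_{12}(t)$. Let a dot denote $\partial_{\lambda_2}$ at $\lambda_2=0$. The matrix $\dot Y$ is meromorphic in $\C$.

Suppose that the transcendence degree is finite. Then the $t$-derivatives of $\partial_{\lambda_1}\partial_{\lambda_2}\mu$ satisfy a non-trivial polynomial relation over $\C$. By continuity, it holds at $\lambda_1=\lambda_2=0$. So $\dot Y_{12}$ is differentially algebraic, that is, it solves an algebraic differential equation. Meromorphic functions with this property form a translation invariant field containing $\cot\pi z$.

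Put $V=E-\lambda_2\cot\pi z$. The identity $Y(z+\omega)M(z)=M(z)Y(z)$ implies that
$$Y_{21}(z)=-Y_{12}(z-\omega),\qquad V(Y_{11}-Y_{22})=Y_{12}(\cdot+\omega)+Y_{21}-V^2Y_{12}.$$
For $\lambda_2=0$, the matrix $M=M_0$ is constant, and $Y=M_0^{1/\omega}$. It follows that $\dot Y_{21}$ and $\dot Y_{11}-\dot Y_{22}$ are differentially algebraic. Hence so is
$$\phi=\frac{\xi\,\dot Y\,\xi'}{2\sinh(l/\omega)},\qquad\xi=(1,-e^{-l}),\quad\xi'=(e^{-l},1)^T,$$
because $\xi\xi'=0$. Differentiating the same identity, we get
$$\dot Y(z+\omega)=M_0\dot Y(z)M_0^{-1}-[e_{12},M_0^{1/\omega}]\cot\pi z .$$
As $\xi M_0=e^l\xi$ and $M_0\xi'=e^{-l}\xi'$, this yields
\begin{equation}\label{eq:holder}
\phi(z+\omega)=q\,\phi(z)+\cot\pi z,\qquad q=e^{2l}.
\end{equation}

We finish with the argument used by Ostrowski \cite{O} for the Gamma function. Consider the non-zero polynomials $R(x_0,\dots,x_K)$ with coefficients rational in $u$ such that $R(\phi,\phi',\dots,\phi^{(K)})=0$. Choose one whose leading monomial is the smallest in the graded lexicographic order, and make its leading coefficient equal to $1$. Let $k\ge1$ be its degree. Let $R^+$ be $R$ with $z$ replaced by $z+\omega$ in the coefficients, and put $b_j=(\cot\pi z)^{(j)}$. By \eqref{eq:holder} and the choice of $R$,
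$$R^+(qx_0+b_0,\dots,qx_K+b_K)=q^kR(x_0,\dots,x_K).$$
Apply a derivative of order $k-1$ in the $x_j$ that does not annihilate the leading monomial. We get the same identity, with $k=1$, for a polynomial $\sum\gamma_jx_j+\gamma$ of degree one. Thus the $\gamma_j$ have the periods $1$ and $\omega$. So they are constants, not all zero, and
$$\sum\gamma_jb_j(z)=q\gamma(z)-\gamma(z+\omega).$$
Modulo $1$, the left-hand side has exactly one pole, at zero. Therefore $\gamma$ has poles at some of the points $j\omega$, $j\in\Z$, and there are finitely many such $j$. If $j_-$ and $j_+$ are the smallest and the largest of them, the right-hand side has poles at both $j_+\omega$ and $(j_--1)\omega$. These points are distinct modulo $1$. This contradiction completes the proof.\qed

\end{document}
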